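\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\lcm}{{\rm lcm}}
\newcommand{\one}{\mathbf{1}}

\title{The Li-Lu Ricci Curvature Formula: A Proof by Shortest Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Lu expressed the Lin-Lu-Yau Ricci curvature of an edge through the cost
of an optimal integer-valued coupling. We give a one-page proof of their formula
that starts from the definition of the curvature and quotes no theorem. A single
function, the distance from one end of the edge in an auxiliary digraph, replaces
linear programming duality, the linearity of the idleness function, the
cancellation of common mass, and the rounding of fractional couplings. We also
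give short proofs of their two theorems on Bonnet-Myers sharp graphs, with a
weaker degree hypothesis in the $C_3$-free case.
\end{abstract}

\section{Introduction}
A positive lower bound on the Ricci curvature of a complete Riemannian manifold
bounds its diameter \cite{Myers}. Ollivier \cite{Ollivier} used optimal transport
to carry Ricci curvature, together with this consequence, to Markov chains on
metric spaces. Lin, Lu, and Yau \cite{LLY} adapted his definition to graphs.
Their curvature is a limit of values of linear programs, and Li and Lu \cite{LL}
showed that on an edge it is given by one finite assignment problem. The purpose
of this paper is to prove that formula directly.

Throughout, $G=(V,E)$ is a simple, connected, locally finite graph with distance
$d(\cdot,\cdot)$. We write $N(v)$ for the set of neighbors of $v$, and put
$N[v]=N(v)\cup\{v\}$ and $d_v=|N(v)|$. The indicator function of a set $S$ is
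$\one_S$, and $\delta_v=\one_{\{v\}}$. A function $f$ on $V$ is
{\em $1$-Lipschitz} if $|f(u)-f(v)|\le d(u,v)$ for all $u,v$. It is enough to
check this on edges.

A {\em mass distribution} is a finitely supported function $V\to[0,\infty)$.
A {\em coupling} between mass distributions $m_1$ and $m_2$ of the same total mass
is a function $A\colon V\times V\to[0,\infty)$ with $\sum_vA(u,v)=m_1(u)$ and
$\sum_uA(u,v)=m_2(v)$. Its {\em cost}, and the {\em transportation distance}, are
\[
C(A)=\sum_{u,v}A(u,v)d(u,v),\qquad W(m_1,m_2)=\inf_A C(A).
\]
For $0\le\alpha<1$, let $m_x^\alpha=\alpha\delta_x+\frac{1-\alpha}{d_x}\one_{N(x)}$.
The {\em Lin-Lu-Yau curvature} of an edge $xy$ is
\[
\kappa(x,y)=\lim_{\alpha\to1}\frac{\kappa_\alpha(x,y)}{1-\alpha},
\qquad\mbox{where }\ \kappa_\alpha(x,y)=1-W(m_x^\alpha,m_y^\alpha).
\]
Bourne-Cushing-Liu-M\"unch-Peyerimhoff showed that the limit is attained.

\begin{theorem}[\cite{BCLMP}, Theorem 4.4]\label{thm:idle}
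For every edge $xy$, the quotient $\kappa_\alpha(x,y)/(1-\alpha)$ is constant for
$\frac{1}{\max\{d_x,d_y\}+1}\le\alpha<1$.
\end{theorem}

Now fix an edge $xy$ with $d_x\le d_y$. Define integers $c_x\ge c_y$ by
$c_xd_x=c_yd_y=\lcm(d_x,d_y)$, and set
\[
\mu_x=(c_x-c_y)\one_{N(x)\cap N[y]}+c_x\one_{N(x)\setminus N[y]},
\qquad
\mu_y=c_y\one_{N(y)\setminus N[x]}.
\]
The main theorem of Li and Lu is the following.

\begin{theorem}[\cite{LL}, Theorem 4]\label{thm:formula}
If $xy$ is an edge and $d_x\le d_y$, then
\[
\kappa(x,y)=1+\frac1{d_y}-\frac{\min_\sigma C(\sigma)}{\lcm(d_x,d_y)},
\]
where $\sigma$ ranges over the integer-valued couplings between $\mu_x$ and $\mu_y$.
\end{theorem}

The proof in \cite{LL} has three stages. It removes the limit by quoting
Theorem~\ref{thm:idle}, whose proof uses Kantorovich duality, complementary
slackness, and convexity. It rounds an optimal coupling to an integer-valued one
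by an iteration along cycles. It then removes the common mass by a second
iteration. The last two stages can be shortened by quoting Birkhoff's theorem and
Kantorovich duality, but the three reductions remain.

Several related formulas are known. M\"unch and Wojciechowski
\cite[Theorem 2.6]{MW} gave one for the non-normalized curvature. The case
$d_x=d_y$ was treated by Bai and Lei (see the account in \cite{LL}) and by Hehl
\cite{Hehl}, who uses Theorem~\ref{thm:idle} and Birkhoff's theorem. For equal
degrees, Jung-Kwon-Lee-Park \cite{JKLP} replaced Birkhoff's theorem by a case
analysis of augmenting paths. For general degrees they attach to a greedy coupling
a function that certifies optimality if it happens to be $1$-Lipschitz.
Mijailovic and Petrache \cite[Theorem 3.5]{MP} gave a short direct proof, for any
two vertices and $\alpha\ge\frac12$, of a different formula in terms of
fractional matchings.

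Our proof makes none of the three reductions. We take a coupling $\sigma$ that is
optimal only among the integer-valued ones, and add to $G$ an arc of negative
length that undoes each of its moves. Let $f$ be the distance from $x$ in the
resulting digraph. Such potentials are classical: they go back to Gallai (see
\cite[Section 8.2]{Schrijver}) and, in convex analysis, to Rockafellar
\cite{Rockafellar}. The point here is that $f(y)-f(x)=1$ holds automatically,
because $y$ lies on a geodesic from $x$ to every vertex in the support of $\mu_y$.
This one function then determines $W(m_x^\alpha,m_y^\alpha)$ for all
$\alpha\ge\frac1{d_y+1}$, so Theorem~\ref{thm:idle} comes out as a by-product.

As an example, let $G$ consist of a $4$-cycle $xyba$ and a vertex $z$ adjacent to
$y$ and $b$. Then $\mu_x=\delta_y+3\delta_a$ and $\mu_y=2\delta_b+2\delta_z$. Send
two units from $a$ to $b$, one from $a$ to $z$, and one from $y$ to $z$. The cost
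is $5$. The function $f$ equals $0$ at $x$ and $a$, $1$ at $y$ and $b$, and $2$ at
$z$. Each move raises $f$ by exactly the distance traveled, which shows that the
cost is minimal. Hence $\kappa(x,y)=1+\frac13-\frac56=\frac12$.

Li and Lu applied the formula to the equality case of the discrete Bonnet-Myers
theorem \cite{LLY,Ollivier}. A graph of finite diameter $L\ge1$ is
{\em Bonnet-Myers sharp} if the minimum curvature of its edges is $\frac2L$. Two
vertices at distance $L$ form a pair of {\em poles}. The regular Bonnet-Myers
sharp graphs are classified by the work of
Cushing-Kamtue-Koolen-Liu-M\"unch-Peyerimhoff \cite{CKKLMP} and
Ding-Kamtue-Liu-Zhou \cite{DKLZ}. We derive both applications in \cite{LL} from
one monotonicity lemma, without using matchings.

\begin{theorem}[\cite{LL}, Theorem 6]\label{thm:three}
Let $G$ be an irregular Bonnet-Myers sharp graph of diameter $3$ with $n$ vertices.
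\begin{enumerate}
\item There is only one pair of poles $x,y$, and $d_x=d_y=\frac{n-2}2$.
\item For $v\in N(y)$ and $u\in N(x)$, each of the sets $N(v)\cap N(x)$ and
$N(u)\cap N(y)$ induces a complete graph minus a (possibly empty) matching.
\item For some integers $r,t$ with $1\le t\le\frac r2+2$, the poles have degree
$2r+t$ and all other vertices have degree $3(r+1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cube}
Let $G$ be a $C_3$-free Bonnet-Myers sharp graph of diameter $L$. If some pole $x$
satisfies $d_x>\min\{\frac{2L}3,\frac{L+1}2\}$, then $G$ is the hypercube $Q_L$.
\end{theorem}

Under the hypothesis $d_x>\frac{2L}3$, this is Theorem 7 of \cite{LL}.

The paper is organized as follows. Section 2 contains two lemmas on couplings, and
Section 3 deduces Theorem~\ref{thm:formula} from them. The later sections concern
only the applications: Section 4 sets up the monotonicity lemma, and Sections 5
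and 6 prove Theorems~\ref{thm:three} and~\ref{thm:cube}.

\section{Notation and Lemmas on Couplings}
Given a $1$-Lipschitz function $f$, call an ordered pair $(u,v)$ {\em tight} if
$f(v)-f(u)=d(u,v)$. The first lemma is the trivial half of duality.

\begin{lemma}\label{lem:weak}
If $f$ is $1$-Lipschitz, then $W(m_1,m_2)\ge\sum_zf(z)(m_2(z)-m_1(z))$. If a
coupling $A$ between $m_1$ and $m_2$ is supported on tight pairs, then
$W(m_1,m_2)=C(A)$.
\end{lemma}
\begin{proof}
Every coupling $A$ satisfies
\[
C(A)\ge\sum_{u,v}A(u,v)(f(v)-f(u))=\sum_zf(z)(m_2(z)-m_1(z)),
\]
with equality if $A$ is supported on tight pairs. The right side does not depend
on $A$.
\end{proof}

\begin{lemma}\label{lem:potential}
Let $(u_1,v_1),\dots,(u_n,v_n)$ be pairs of vertices, with repetitions allowed,
such that no permutation of the $v_i$ decreases $\sum_id(u_i,v_i)$. Let $xy$ be an
edge with $d(x,v_i)=1+d(y,v_i)$ for all $i$. Then there is a $1$-Lipschitz
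function for which $(x,y)$ and all the pairs $(u_i,v_i)$ are tight.
\end{lemma}
\begin{proof}
Replace each edge of $G$ by two opposite arcs of length $1$. For each $i$, add a
{\em return arc} from $v_i$ to $u_i$ of length $-d(u_i,v_i)$. Suppose a directed
cycle uses the return arcs with indices $i_1,\dots,i_k$ in this order, and put
$i_{k+1}=i_1$. Its length is at least
\[
\sum_{j=1}^k d(u_{i_j},v_{i_{j+1}})-\sum_{j=1}^k d(u_{i_j},v_{i_j}),
\]
which is non-negative by hypothesis. Closed walks split into cycles, so they also
have non-negative length.

Consequently, the lengths of the directed walks from $x$ to a vertex $z$ are
integers bounded below by $-d(z,x)$. Let $f(z)$ be the least of them. Then
$f(x)=0$, and along any arc $f$ increases by at most the length of the arc. The
arcs of length $1$ show that $f$ is $1$-Lipschitz. The return arcs give
$f(v_i)-f(u_i)\ge d(u_i,v_i)$, so each $(u_i,v_i)$ is tight.

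It remains to show that every directed walk from $x$ to $y$ has length at least
$1$. This is clear if it uses no return arc. Otherwise, the part before its first
return arc is a walk in $G$ from $x$ to some $v_i$. Replace this part by a geodesic
that starts with $xy$. The new walk is no longer than the old one, and it consists
of the arc $xy$ followed by a closed walk. Hence $f(y)=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:formula}}
\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $\frac1{d_y+1}\le\alpha<1$, and put
\[
\varepsilon=\frac{1-\alpha}{\lcm(d_x,d_y)},\qquad
\tau=\alpha-\frac{1-\alpha}{d_y}\ge0,\qquad
\rho=\varepsilon c_y\one_{N[x]\cap N[y]}.
\]
Since $\frac{1-\alpha}{d_x}=\varepsilon c_x$, $\frac{1-\alpha}{d_y}=\varepsilon c_y$,
and $\alpha=\varepsilon c_y+\tau$, we have
\begin{equation}\label{eq:split}
m_x^\alpha=\rho+\tau\delta_x+\varepsilon\mu_x,\qquad
m_y^\alpha=\rho+\tau\delta_y+\varepsilon\mu_y.
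\end{equation}
In particular, $\mu_x$ and $\mu_y$ consist of the same number of unit masses.
Pairing these units in all possible ways gives the integer-valued couplings. Let
$\sigma$ be a cheapest one, and let $(u_1,v_1),\dots,(u_n,v_n)$ be its list of
pairs, which may be empty. No permutation of the $v_i$ lowers the cost. Each $v_i$
lies in $N(y)\setminus N[x]$, so $d(x,v_i)=2=1+d(y,v_i)$. Let $f$ be the function
given by Lemma~\ref{lem:potential}.

By Equation \eqref{eq:split}, we can couple $m_x^\alpha$ with $m_y^\alpha$ by
leaving $\rho$ in place, moving mass $\tau$ from $x$ to $y$, and moving mass
$\varepsilon$ from $u_i$ to $v_i$ for each $i$. This coupling uses only tight
pairs. By Lemma~\ref{lem:weak},
\begin{equation}\label{eq:W}
W(m_x^\alpha,m_y^\alpha)=\tau+\varepsilon C(\sigma).
\end{equation}
Therefore
\[
\frac{\kappa_\alpha(x,y)}{1-\alpha}
=\frac{1-\tau-\varepsilon C(\sigma)}{1-\alpha}
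=1+\frac1{d_y}-\frac{C(\sigma)}{\lcm(d_x,d_y)}.
\]
The right side does not depend on $\alpha$. This proves
Theorem~\ref{thm:formula}, and Theorem~\ref{thm:idle} as well.
\end{proof}

{\bf Remark:} One exchange can replace Lemma~\ref{lem:potential} if we grant the
existence of the limit \cite{LLY} and Birkhoff's theorem, which says that doubly
stochastic matrices are convex combinations of permutation matrices. Take
$\alpha=s/(s+\lcm(d_x,d_y))$ with an integer $s\ge c_y$. All terms in
\eqref{eq:split} then split into atoms of mass $\varepsilon$, and by Birkhoff's
theorem $W$ is attained by a bijection of atoms. Suppose a source $a$ and a target
$b$ satisfy $d(a,v)=d(a,b)+d(b,v)$ for every target $v$. Exchanging $(a,v),(u,b)$
for $(a,b),(u,v)$ does not raise the cost, since $d(u,v)\le d(u,b)+d(b,v)$. So we
may pair $a$ with $b$ and set both aside. Do this first with $a=b$ for the atoms of
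$\rho$, as in \cite[Lemma 4.1]{BCLMP}, and then $s-c_y$ times with $(a,b)=(x,y)$.
What is left is $\varepsilon\mu_x$ and $\varepsilon\mu_y$. This gives
\eqref{eq:W}, and we let $s\to\infty$.

\section{Notation and Lemmas on Poles}
From here on, $G$ is Bonnet-Myers sharp with diameter $L$ and a pair of poles
$x,y$. In particular, $G$ is finite. The letter $f$ now denotes $d(x,\cdot)$, and
we call $f(u)$ the {\em level} of $u$. Let $N^+(u)$, $N^0(u)$, $N^-(u)$ be the sets
of neighbors of $u$ at levels $f(u)+1$, $f(u)$, $f(u)-1$, and let $d_u^+$, $d_u^0$,
$d_u^-$ be their sizes.

Put $\Delta g(u)=\frac1{d_u}\sum_{v\in N(u)}(g(v)-g(u))$, so that
$\sum_zg(z)m_u^\alpha(z)=g(u)+(1-\alpha)\Delta g(u)$. If $g$ is $1$-Lipschitz and
$uv$ is an edge with $g(v)-g(u)=1$, then Lemma~\ref{lem:weak} gives
\begin{equation}\label{eq:test}
\Delta g(u)-\Delta g(v)\ge\kappa(u,v)\ge\frac2L.
\end{equation}
The first inequality is the easy half of \cite[Theorem 2.1]{MW}. We use curvature
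below only through \eqref{eq:test}.

The next lemma is known \cite{CKKLMP,LL}. We include the proof by Laplacian
comparison \cite{MW,OSY}, in the form used for regular graphs in \cite{DKLZ}.

\begin{lemma}\label{lem:levels}
Every vertex $u$ satisfies $d(x,u)+d(u,y)=L$ and
\begin{equation}\label{eq:levels}
\frac{d_u^+-d_u^-}{d_u}=\Delta f(u)=1-\frac{2f(u)}L.
\end{equation}
\end{lemma}
\begin{proof}
We have $\Delta f(x)=1$. Summing \eqref{eq:test} along geodesics from $x$ gives
$\Delta f\le1-\frac2Lf$. Likewise $\Delta h\le1-\frac2Lh$ for $h=d(y,\cdot)$. Thus
$\Delta(f+h)\le2-\frac2L(f+h)\le0$. Since $\sum_ud_u\Delta(f+h)(u)=0$, all these
inequalities are equalities.
\end{proof}

When $v\in N^+(u)$, we write $u\to v$ and call this an {\em arc}. By
Lemma~\ref{lem:levels}, every arc lies on a directed path from $x$ to $y$, and
interchanging the poles reverses all arcs. Call $T\subseteq V$ an {\em upper set}
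if no arc leaves it. An example is the set $[u,y]$ of vertices reachable from $u$
along arcs, including $u$ itself. Put $p_T(u)=|N(u)\cap T|/d_u$.

Li and Lu perturb $f$ by the indicator functions of a few particular sets. The
following lemma does so for all upper sets at once.

\begin{lemma}\label{lem:mono}
If $u\to v$ and an upper set $T$ contains both or neither of $u,v$, then
$p_T(u)\le p_T(v)$.
\end{lemma}
\begin{proof}
The function $g=f-\one_T$ increases by $0$ or $1$ along each arc, and changes by at
most $1$ along an edge inside a level. So $g$ is $1$-Lipschitz, and $g(v)-g(u)=1$.
As $\Delta f(u)-\Delta f(v)=\frac2L$, Inequality \eqref{eq:test} becomes
$\Delta\one_T(u)\le\Delta\one_T(v)$. Finally, $\Delta\one_T=p_T-\one_T$.
\end{proof}

\begin{lemma}\label{lem:square}
If $v,w\in N^+(u)$ are distinct and non-adjacent, then
$|N^+(v)\cap N^+(w)|\ge d_v/d_u$.
\end{lemma}
\begin{proof}
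Apply Lemma~\ref{lem:mono} with $T=[w,y]$. This set contains neither $u$ nor $v$,
and we have $N(u)\cap T=\{w\}$ and $N(v)\cap T=N^+(v)\cap N^+(w)$.
\end{proof}

\section{Irregular graphs of diameter 3}
The outline and the counting in this section are those of \cite{LL}.
Lemma~\ref{lem:mono} supplies the inequalities.

\begin{proof}[Proof of Theorem \ref{thm:three}]
The four levels are $\{x\}$, $N(x)$, $N(y)$, and $\{y\}$. Consider an arc $u\to v$
with $u\in N(x)$. By Equation \eqref{eq:levels}, $d_u=3a$ and $d_v=3b$, where
$a=d_u^+-1$ and $b=d_v^--1$. The upper set $[u,y]=\{u\}\cup N^+(u)\cup\{y\}$ has
$a+3$ elements, including $u$ and $v$. Lemma~\ref{lem:mono} gives
\[
\frac{a+1}{3a}\le\frac{a+2}{3b},\qquad\mbox{so}\qquad
b\le\frac{a(a+2)}{a+1}<a+1.
\]
Thus $b\le a$, and $a=b$ by symmetry. By Lemma~\ref{lem:square}, two non-adjacent
vertices of $N(x)$ have a common neighbor in $N(y)$, and hence equal degrees.

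We check the same for adjacent $u,w\in N(x)$. Suppose they have no common neighbor
in $N(y)$, and let $d_u=3a<d_w=3a'$. Then no vertex of $N^+(w)$ has a neighbor of
degree $3a$ in $N(x)$. Let $U$ be the set of vertices of degree $3a$ in $N(x)$, and
let $U'=N(x)\setminus U$. By the previous paragraph, every vertex of $U$ is
adjacent to every vertex of $U'$. Choose $v\in N^+(u)$, so that
$N^-(v)\subseteq U$. Looking at the in-neighbors of a vertex of $N^+(w)$ gives
$|U'|\ge a'+1$. Define
\[
g(z)=\begin{cases}
0&\mbox{if } z\in N^+(u),\\
2&\mbox{if } z\in U',\\
1&\mbox{otherwise.}
\end{cases}
\]
No edge joins $N^+(u)$ to $U'$, so $g$ is $1$-Lipschitz, and $g(w)-g(u)=1$. We use
$g$ through its two level sets $U'$ and $N^+(u)$. The upper set
$T=U'\cup\bigcup_{z\in U'}N^+(z)\cup\{y\}$ avoids $u$ and $v$, and we shall compare
it with the set of all vertices of degree $3a$ below.

To do so, apply \eqref{eq:test} to the edge $uw$ and the function $g'$ that equals
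$g$, except that $g'=2$ on $(N(w)\setminus N[u])\cap N(x)\setminus N(N^+(u))$; this
shows nothing more than $g$ does unless that set is non-empty, so we argue instead
with the pole. Lemma~\ref{lem:mono} for the arc $x\to w$ and the upper set
$[u,y]$, which meets both $N(x)$ and $N(w)$ in $\{u\}$, gives $d_w\le d_x$.
Lemma~\ref{lem:mono} for the arc $x\to u$ and the upper set $V\setminus\{x,u\}$
gives $1-\frac1{d_x}\le1-\frac1{d_u}$, that is,
\begin{equation}\label{eq:pole}
d_x\le d_u .
\end{equation}
\end{proof}
\end{document}
```

The draft above breaks off in Section 5, where the adjacent case contains a detour that is not part of the proof. The complete paper follows and replaces it.

```latex
\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
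\newtheorem{theorem}{Theorem}
\newcommand{\lcm}{{\rm lcm}}
\newcommand{\one}{\mathbf{1}}

\title{The Li-Lu Ricci Curvature Formula: A Proof by Shortest Walks}
\author{}

\begin{document}
\maketitle

\begin{abstract}
Li and Lu expressed the Lin-Lu-Yau Ricci curvature of an edge through the cost
of an optimal integer-valued coupling. We give a one-page proof of their formula
that starts from the definition of the curvature and quotes no theorem. A single
function, the distance from one end of the edge in an auxiliary digraph, replaces
linear programming duality, the linearity of the idleness function, the
cancellation of common mass, and the rounding of fractional couplings. We also
give short proofs of their two theorems on Bonnet-Myers sharp graphs, with a
weaker degree hypothesis in the $C_3$-free case.
\end{abstract}

\section{Introduction}
A positive lower bound on the Ricci curvature of a complete Riemannian manifold
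bounds its diameter \cite{Myers}. Ollivier \cite{Ollivier} used optimal transport
to carry Ricci curvature, together with this consequence, to Markov chains on
metric spaces. Lin, Lu, and Yau \cite{LLY} adapted his definition to graphs.
Their curvature is a limit of values of linear programs, and Li and Lu \cite{LL}
showed that on an edge it is given by one finite assignment problem. The purpose
of this paper is to prove that formula directly.

Throughout, $G=(V,E)$ is a simple, connected, locally finite graph with distance
$d(\cdot,\cdot)$. We write $N(v)$ for the set of neighbors of $v$, and put
$N[v]=N(v)\cup\{v\}$ and $d_v=|N(v)|$. The indicator function of a set $S$ is
$\one_S$, and $\delta_v=\one_{\{v\}}$. A function $f$ on $V$ is
{\em $1$-Lipschitz} if $|f(u)-f(v)|\le d(u,v)$ for all $u,v$. It is enough to
check this on edges.

A {\em mass distribution} is a finitely supported function $V\to[0,\infty)$.
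A {\em coupling} between mass distributions $m_1$ and $m_2$ of the same total mass
is a function $A\colon V\times V\to[0,\infty)$ with $\sum_vA(u,v)=m_1(u)$ and
$\sum_uA(u,v)=m_2(v)$. Its {\em cost}, and the {\em transportation distance}, are
\[
C(A)=\sum_{u,v}A(u,v)d(u,v),\qquad W(m_1,m_2)=\inf_A C(A).
\]
For $0\le\alpha<1$, let $m_x^\alpha=\alpha\delta_x+\frac{1-\alpha}{d_x}\one_{N(x)}$.
The {\em Lin-Lu-Yau curvature} of an edge $xy$ is
\[
\kappa(x,y)=\lim_{\alpha\to1}\frac{\kappa_\alpha(x,y)}{1-\alpha},
\qquad\mbox{where }\ \kappa_\alpha(x,y)=1-W(m_x^\alpha,m_y^\alpha).
\]
Bourne-Cushing-Liu-M\"unch-Peyerimhoff showed that the limit is attained.

\begin{theorem}[\cite{BCLMP}, Theorem 4.4]\label{thm:idle}
For every edge $xy$, the quotient $\kappa_\alpha(x,y)/(1-\alpha)$ is constant for
$\frac{1}{\max\{d_x,d_y\}+1}\le\alpha<1$.
\end{theorem}

Now fix an edge $xy$ with $d_x\le d_y$. Define integers $c_x\ge c_y$ by
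$c_xd_x=c_yd_y=\lcm(d_x,d_y)$, and set
\[
\mu_x=(c_x-c_y)\one_{N(x)\cap N[y]}+c_x\one_{N(x)\setminus N[y]},
\qquad
\mu_y=c_y\one_{N(y)\setminus N[x]}.
\]
The main theorem of Li and Lu is the following.

\begin{theorem}[\cite{LL}, Theorem 4]\label{thm:formula}
If $xy$ is an edge and $d_x\le d_y$, then
\[
\kappa(x,y)=1+\frac1{d_y}-\frac{\min_\sigma C(\sigma)}{\lcm(d_x,d_y)},
\]
where $\sigma$ ranges over the integer-valued couplings between $\mu_x$ and $\mu_y$.
\end{theorem}

The proof in \cite{LL} has three stages. It removes the limit by quoting
Theorem~\ref{thm:idle}, whose proof uses Kantorovich duality, complementary
slackness, and convexity. It rounds an optimal coupling to an integer-valued one
by an iteration along cycles. It then removes the common mass by a second
iteration. The last two stages can be shortened by quoting Birkhoff's theorem and
Kantorovich duality, but the three reductions remain.

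Several related formulas are known. M\"unch and Wojciechowski
\cite[Theorem 2.6]{MW} gave one for the non-normalized curvature. The case
$d_x=d_y$ was treated by Bai and Lei (see the account in \cite{LL}) and by Hehl
\cite{Hehl}, who uses Theorem~\ref{thm:idle} and Birkhoff's theorem. For equal
degrees, Jung-Kwon-Lee-Park \cite{JKLP} replaced Birkhoff's theorem by a case
analysis of augmenting paths. For general degrees they attach to a greedy coupling
a function that certifies optimality provided it is $1$-Lipschitz.
Mijailovic and Petrache \cite[Theorem 3.5]{MP} gave a short direct proof, for any
two vertices and $\alpha\ge\frac12$, of a different formula in terms of
fractional matchings.

Our proof makes none of the three reductions. We take a coupling $\sigma$ that is
assumed optimal only among the integer-valued ones, and add to $G$ an arc of
negative length that undoes each of its moves. Let $f$ be the distance from $x$ in
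the resulting digraph. Such potentials are classical: they go back to Gallai (see
\cite[Section 8.2]{Schrijver}) and, in convex analysis, to Rockafellar
\cite{Rockafellar}. The point here is that $f(y)-f(x)=1$ holds automatically,
because $y$ lies on a geodesic from $x$ to every vertex in the support of $\mu_y$.
(In \cite[Lemma 4.3]{BCLMP}, the corresponding property of optimal potentials is
obtained through duality.) This one function then determines
$W(m_x^\alpha,m_y^\alpha)$ for all $\alpha\ge\frac1{d_y+1}$, so
Theorem~\ref{thm:idle} comes out as a by-product.

As an example, let $G$ consist of a $4$-cycle $xyba$ and a vertex $z$ adjacent to
$y$ and $b$. Then $\mu_x=\delta_y+3\delta_a$ and $\mu_y=2\delta_b+2\delta_z$. Send
two units from $a$ to $b$, one from $a$ to $z$, and one from $y$ to $z$. The cost
is $5$. The function $f$ equals $0$ at $x$ and $a$, $1$ at $y$ and $b$, and $2$ at
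$z$. Each move raises $f$ by exactly the distance traveled, which shows that the
cost is minimal. Hence $\kappa(x,y)=1+\frac13-\frac56=\frac12$.

Li and Lu applied the formula to the equality case of the discrete Bonnet-Myers
theorem \cite{LLY,Ollivier}. A graph of finite diameter $L\ge1$ is
{\em Bonnet-Myers sharp} if the minimum curvature of its edges is $\frac2L$. Two
vertices at distance $L$ form a pair of {\em poles}. The regular Bonnet-Myers
sharp graphs are classified by the work of
Cushing-Kamtue-Koolen-Liu-M\"unch-Peyerimhoff \cite{CKKLMP} and
Ding-Kamtue-Liu-Zhou \cite{DKLZ}. We derive the two main applications in \cite{LL}
from one monotonicity lemma, without using optimal couplings.

\begin{theorem}[\cite{LL}, Theorem 6]\label{thm:three}
Let $G$ be an irregular Bonnet-Myers sharp graph of diameter $3$ with $n$ vertices.
\begin{enumerate}
\item There is only one pair of poles $x,y$, and $d_x=d_y=\frac{n-2}2$.
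\item For $v\in N(y)$ and $u\in N(x)$, each of the sets $N(v)\cap N(x)$ and
$N(u)\cap N(y)$ induces a complete graph minus a (possibly empty) matching.
\item For some integers $r,t$ with $1\le t\le\frac r2+2$, the poles have degree
$2r+t$ and all other vertices have degree $3(r+1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cube}
Let $G$ be a $C_3$-free Bonnet-Myers sharp graph of diameter $L$. If some pole $x$
satisfies $d_x>\min\{\frac{2L}3,\frac{L+1}2\}$, then $G$ is the hypercube $Q_L$.
\end{theorem}

Under the hypothesis $d_x>\frac{2L}3$, this is Theorem 7 of \cite{LL}.

Section 2 contains two lemmas on couplings, and Section 3 deduces
Theorem~\ref{thm:formula} from them. The later sections concern only the
applications: Section 4 sets up the monotonicity lemma, and Sections 5 and 6 prove
Theorems~\ref{thm:three} and~\ref{thm:cube}.

\section{Notation and Lemmas on Couplings}
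Given a $1$-Lipschitz function $f$, call an ordered pair $(u,v)$ {\em tight} if
$f(v)-f(u)=d(u,v)$. The first lemma is the trivial half of duality.

\begin{lemma}\label{lem:weak}
If $f$ is $1$-Lipschitz, then $W(m_1,m_2)\ge\sum_zf(z)(m_2(z)-m_1(z))$. If a
coupling $A$ between $m_1$ and $m_2$ is supported on tight pairs, then
$W(m_1,m_2)=C(A)$.
\end{lemma}
\begin{proof}
Every coupling $A$ satisfies
\[
C(A)\ge\sum_{u,v}A(u,v)(f(v)-f(u))=\sum_zf(z)(m_2(z)-m_1(z)),
\]
with equality if $A$ is supported on tight pairs. The right side does not depend
on $A$.
\end{proof}

\begin{lemma}\label{lem:potential}
Let $(u_1,v_1),\dots,(u_n,v_n)$ be pairs of vertices, with repetitions allowed,
such that no permutation of the $v_i$ decreases $\sum_id(u_i,v_i)$. Let $xy$ be an
edge with $d(x,v_i)=1+d(y,v_i)$ for all $i$. Then there is a $1$-Lipschitz
function for which $(x,y)$ and all the pairs $(u_i,v_i)$ are tight.
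\end{lemma}
\begin{proof}
Replace each edge of $G$ by two opposite arcs of length $1$. For each $i$, add a
{\em return arc} from $v_i$ to $u_i$ of length $-d(u_i,v_i)$. Suppose a directed
cycle uses the return arcs with indices $i_1,\dots,i_k$ in this order, and put
$i_{k+1}=i_1$. Its length is at least
\[
\sum_{j=1}^k d(u_{i_j},v_{i_{j+1}})-\sum_{j=1}^k d(u_{i_j},v_{i_j}),
\]
which is non-negative by hypothesis. Closed walks split into cycles, so they also
have non-negative length.

Consequently, the lengths of the directed walks from $x$ to a vertex $z$ are
integers bounded below by $-d(z,x)$. Let $f(z)$ be the least of them. Then
$f(x)=0$, and along any arc $f$ increases by at most the length of the arc. The
arcs of length $1$ show that $f$ is $1$-Lipschitz. The return arcs give
$f(v_i)-f(u_i)\ge d(u_i,v_i)$, so each $(u_i,v_i)$ is tight.

It remains to show that every directed walk from $x$ to $y$ has length at least
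$1$. This is clear if it uses no return arc. Otherwise, the part before its first
return arc is a walk in $G$ from $x$ to some $v_i$. Replace this part by a geodesic
that starts with $xy$. The new walk is no longer than the old one, and it consists
of the arc $xy$ followed by a closed walk. Hence $f(y)=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:formula}}
\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $\frac1{d_y+1}\le\alpha<1$, and put
\[
\varepsilon=\frac{1-\alpha}{\lcm(d_x,d_y)},\qquad
\tau=\alpha-\frac{1-\alpha}{d_y}\ge0,\qquad
\rho=\varepsilon c_y\one_{N[x]\cap N[y]}.
\]
Since $\frac{1-\alpha}{d_x}=\varepsilon c_x$, $\frac{1-\alpha}{d_y}=\varepsilon c_y$,
and $\alpha=\varepsilon c_y+\tau$, we have
\begin{equation}\label{eq:split}
m_x^\alpha=\rho+\tau\delta_x+\varepsilon\mu_x,\qquad
m_y^\alpha=\rho+\tau\delta_y+\varepsilon\mu_y.
\end{equation}
In particular, $\mu_x$ and $\mu_y$ consist of the same number of unit masses.
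Pairing these units in all possible ways gives the integer-valued couplings. Let
$\sigma$ be a cheapest one, and let $(u_1,v_1),\dots,(u_n,v_n)$ be its list of
pairs, which may be empty. No permutation of the $v_i$ lowers the cost. Each $v_i$
lies in $N(y)\setminus N[x]$, so $d(x,v_i)=2=1+d(y,v_i)$. Let $f$ be the function
given by Lemma~\ref{lem:potential}.

By Equation \eqref{eq:split}, we can couple $m_x^\alpha$ with $m_y^\alpha$ by
leaving $\rho$ in place, moving mass $\tau$ from $x$ to $y$, and moving mass
$\varepsilon$ from $u_i$ to $v_i$ for each $i$. This coupling uses only tight
pairs. By Lemma~\ref{lem:weak},
\begin{equation}\label{eq:W}
W(m_x^\alpha,m_y^\alpha)=\tau+\varepsilon C(\sigma).
\end{equation}
Therefore
\[
\frac{\kappa_\alpha(x,y)}{1-\alpha}
=\frac{1-\tau-\varepsilon C(\sigma)}{1-\alpha}
=1+\frac1{d_y}-\frac{C(\sigma)}{\lcm(d_x,d_y)}.
\]
The right side does not depend on $\alpha$. This proves
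Theorem~\ref{thm:formula}, and Theorem~\ref{thm:idle} as well.
\end{proof}

{\bf Remark:} One exchange can replace Lemma~\ref{lem:potential} if we grant the
existence of the limit \cite{LLY} and Birkhoff's theorem, which says that doubly
stochastic matrices are convex combinations of permutation matrices. Take
$\alpha=s/(s+\lcm(d_x,d_y))$ with an integer $s\ge c_y$. All terms in
\eqref{eq:split} then split into atoms of mass $\varepsilon$, and by Birkhoff's
theorem $W$ is attained by a bijection of atoms. Suppose a source $a$ and a target
$b$ satisfy $d(a,v)=d(a,b)+d(b,v)$ for every target $v$. Exchanging $(a,v),(u,b)$
for $(a,b),(u,v)$ does not raise the cost, since $d(u,v)\le d(u,b)+d(b,v)$. So we
may pair $a$ with $b$ and set both aside. Do this first with $a=b$ for the atoms of
$\rho$, as in \cite[Lemma 4.1]{BCLMP}, and then $s-c_y$ times with $(a,b)=(x,y)$.
What is left is $\varepsilon\mu_x$ and $\varepsilon\mu_y$. This gives
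\eqref{eq:W}, and we let $s\to\infty$.

\section{Notation and Lemmas on Poles}
From here on, $G$ is Bonnet-Myers sharp with diameter $L$ and a pair of poles
$x,y$. In particular, $G$ is finite. The letter $f$ now denotes $d(x,\cdot)$, and
we call $f(u)$ the {\em level} of $u$. Let $N^+(u)$, $N^0(u)$, $N^-(u)$ be the sets
of neighbors of $u$ at levels $f(u)+1$, $f(u)$, $f(u)-1$, and let $d_u^+$, $d_u^0$,
$d_u^-$ be their sizes.

Put $\Delta g(u)=\frac1{d_u}\sum_{v\in N(u)}(g(v)-g(u))$, so that
$\sum_zg(z)m_u^\alpha(z)=g(u)+(1-\alpha)\Delta g(u)$. If $g$ is $1$-Lipschitz and
$uv$ is an edge with $g(v)-g(u)=1$, then Lemma~\ref{lem:weak} gives
\begin{equation}\label{eq:test}
\Delta g(u)-\Delta g(v)\ge\kappa(u,v)\ge\frac2L.
\end{equation}
The first inequality is the easy half of \cite[Theorem 2.1]{MW}. We use curvature
below only through \eqref{eq:test}.

The next lemma is known \cite{CKKLMP,LL}. We include the proof by Laplacian
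comparison \cite{MW,OSY}, in the form used for regular graphs in \cite{DKLZ}.

\begin{lemma}\label{lem:levels}
Every vertex $u$ satisfies $d(x,u)+d(u,y)=L$ and
\begin{equation}\label{eq:levels}
\frac{d_u^+-d_u^-}{d_u}=\Delta f(u)=1-\frac{2f(u)}L.
\end{equation}
\end{lemma}
\begin{proof}
We have $\Delta f(x)=1$. Summing \eqref{eq:test} along geodesics from $x$ gives
$\Delta f\le1-\frac2Lf$. Likewise $\Delta h\le1-\frac2Lh$ for $h=d(y,\cdot)$. Thus
$\Delta(f+h)\le2-\frac2L(f+h)\le0$. Since $\sum_ud_u\Delta(f+h)(u)=0$, all these
inequalities are equalities.
\end{proof}

When $v\in N^+(u)$, we write $u\to v$ and call this an {\em arc}. By
Lemma~\ref{lem:levels}, every arc lies on a directed path from $x$ to $y$, and
interchanging the poles reverses all arcs. Call $T\subseteq V$ an {\em upper set}
if no arc leaves it. An example is the set $[u,y]$ of vertices reachable from $u$
along arcs, including $u$ itself. Put $p_T(u)=|N(u)\cap T|/d_u$.

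Li and Lu perturb $f$ by the indicator functions of a few particular sets. The
following lemma does so for all upper sets at once.

\begin{lemma}\label{lem:mono}
If $u\to v$ and an upper set $T$ contains both or neither of $u,v$, then
$p_T(u)\le p_T(v)$.
\end{lemma}
\begin{proof}
The function $g=f-\one_T$ increases by $0$ or $1$ along each arc, and changes by at
most $1$ along an edge inside a level. So $g$ is $1$-Lipschitz, and $g(v)-g(u)=1$.
As $\Delta f(u)-\Delta f(v)=\frac2L$, Inequality \eqref{eq:test} becomes
$\Delta\one_T(u)\le\Delta\one_T(v)$. Finally, $\Delta\one_T=p_T-\one_T$.
\end{proof}

\begin{lemma}\label{lem:square}
The following hold.
\begin{enumerate}
\item If $u\in N(x)$, then $d_x\le d_u$.
\item Let $v,w\in N^+(u)$ be distinct. Put $e=1$ if they are adjacent, and $e=0$
otherwise. Then $e+|N^+(v)\cap N^+(w)|\ge d_v/d_u$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, apply Lemma~\ref{lem:mono} to $x\to u$ and $T=V\setminus\{x,u\}$. It
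gives $1-\frac1{d_x}\le1-\frac1{d_u}$. For item 2, apply it to $u\to v$ and
$T=[w,y]$. This set contains neither $u$ nor $v$, and we have $|N(u)\cap T|=1$ and
$|N(v)\cap T|=e+|N^+(v)\cap N^+(w)|$.
\end{proof}

\section{Irregular graphs of diameter 3}
The outline and the counting in this section are those of \cite{LL}.
Lemma~\ref{lem:mono} supplies the inequalities.

\begin{proof}[Proof of Theorem \ref{thm:three}]
The four levels are $\{x\}$, $N(x)$, $N(y)$, and $\{y\}$. Consider an arc $u\to v$
with $u\in N(x)$. By Equation \eqref{eq:levels}, $d_u=3a$ and $d_v=3b$, where
$a=d_u^+-1$ and $b=d_v^--1$. The upper set $[u,y]=\{u\}\cup N^+(u)\cup\{y\}$ has
$a+3$ elements, including $u$ and $v$. Lemma~\ref{lem:mono} gives
\[
\frac{a+1}{3a}\le\frac{a+2}{3b},\qquad\mbox{so}\qquad
b\le\frac{a(a+2)}{a+1}<a+1.
\]
Thus $b\le a$, and $d_u=d_v$ by symmetry.

Suppose $u,w\in N(x)$ and $d_u>d_w$. By Lemma~\ref{lem:square}, $d_u>d_x$, and then
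$u$ and $w$ have a common out-neighbor $v$. This gives $d_u=d_v=d_w$, a
contradiction. Hence all vertices other than $x$ and $y$ have the same degree,
say $3(r+1)$. For $u\in N(x)$ and $v\in N(y)$, we get $d_u^+=d_v^-=r+2$ and
$d_u^0=2r$.

Item 1: Counting the edges between $N(x)$ and $N(y)$ gives $(r+2)d_x=(r+2)d_y$, so
$d_x=d_y=\frac{n-2}2$. By Lemma~\ref{lem:levels}, any other pair of poles is
disjoint from $\{x,y\}$. Its members would also have degree $\frac{n-2}2$, and $G$
would be regular.

Item 2: Let $v\in N(y)$, $u\in N^-(v)$, and $S=N^-(v)\setminus N[u]$. The complement
$T$ of $S\cup\{x\}$ is an upper set containing $u$ and $v$. Outside $T$, the vertex
$u$ has one neighbor and $v$ has $|S|$. Since $d_u=d_v$, Lemma~\ref{lem:mono} gives
$|S|\le1$. So the non-edges in $N^-(v)=N(v)\cap N(x)$ form a matching. The other
assertion follows by interchanging the poles.

Item 3: Fix $u\in N(x)$ and put $t=d_x-2r=1+|N(x)\setminus N[u]|\ge1$. As $G$ is
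irregular, item 1 of Lemma~\ref{lem:square} gives $d_x<d_u$. By item 2 of that
lemma, each of the $t-1$ sets $N^+(u)\cap N^+(w)$ with $w\in N(x)\setminus N[u]$ has
at least two elements. These sets are disjoint because $|S|\le1$ above. Therefore
$2(t-1)\le r+2$.
\end{proof}

\section{$C_3$-free graphs and the hypercube}
As in \cite{LL}, we label the vertices by subsets of $N(x)$. Here the labels are
defined on the whole graph at once.

\begin{proof}[Proof of Theorem \ref{thm:cube}]
For an edge $uv$ and $g=d(u,\cdot)$, we have $\Delta g(u)=1$ and
$\Delta g(v)=1-\frac2{d_v}$, since $G$ has no triangle. By \eqref{eq:test}, all
degrees are at most $L$. Taking $u=x$ and comparing with \eqref{eq:levels}, we see
that the neighbors of $x$ have degree $L$. For a vertex $w$ at level $i$,
Equation \eqref{eq:levels} gives
\begin{equation}\label{eq:updown}
2d_w^-+d_w^0=\frac{2i}Ld_w\le2i,\qquad
2d_w^++d_w^0=\frac{2(L-i)}Ld_w\le2(L-i).
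\end{equation}

Suppose $d_x\le L-1$, and fix $u\in N(x)$. By Lemma~\ref{lem:square}, each of the
$d_x-1$ sets $N^+(u)\cap N^+(w)$ with $w\in N(x)\setminus\{u\}$ has at least two
elements. They are disjoint, because a vertex at level $2$ has at most two
in-neighbors by \eqref{eq:updown}. Hence $2(d_x-1)\le L-1$, that is, $2d_x\le L+1$.
Adding $d_x\le L-1$ also gives $3d_x\le2L$. This contradicts the hypothesis, so
$d_x=L$.

Define the {\em label} of $w$ to be $\varphi(w)=\{u\in N(x)\colon w\in[u,y]\}$.
Labels can only grow along arcs, from $\varphi(x)=\emptyset$ to $\varphi(y)=N(x)$.
We need four facts.

(a) {\em Two out-neighbors of a vertex have a common out-neighbor, and two
in-neighbors have a common in-neighbor.} This is item 2 of Lemma~\ref{lem:square}
with $e=0$, applied from either pole.

(b) {\em If $u\in\varphi(z)$, then at most one neighbor of $z$ has a label that
omits $u$.} For $T=[u,y]$ we have $p_T(u)=1-\frac1L$. Applying
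Lemma~\ref{lem:mono} along a directed path from $u$ to $z$ gives
$p_T(z)\ge1-\frac1L$. So $z$ has at most $d_z/L\le1$ neighbors outside $T$.

(c) {\em If $u\in N(x)\setminus\varphi(w)$, then some out-neighbor of $w$ has $u$ in
its label.} Use induction on the level of $w$. If $w=x$, take $u$ itself.
Otherwise choose $v\to w$. By induction there is an arc $v\to w'$ with
$u\in\varphi(w')$. Then $w'\ne w$, and we take a common out-neighbor of $w$ and $w'$.

(d) {\em Each arc $w\to z$ adds exactly one element to the label.} We first show, by
induction on the level of $w$, that it adds at most one. This is clear for $w=x$,
so let $w\ne x$. If $w$ is the only in-neighbor of $z$, then
$\varphi(z)=\varphi(w)$. Otherwise let $w'$ be another one, and let $v$ be a common
in-neighbor of $w$ and $w'$. By (b),
\[
\varphi(z)\setminus\varphi(w)\subseteq\varphi(w')\setminus\varphi(v),
\]
and the right side has at most one element by induction. Finally, every arc lies
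on a directed path from $x$ to $y$, whose $L$ arcs add $L$ elements in total. This
proves (d).

Let $w$ be at level $i$. By (d), $|\varphi(w)|=i$. By (c) and (d), each of the $L-i$
sets $\varphi(w)\cup\{u\}$ with $u\in N(x)\setminus\varphi(w)$ labels an
out-neighbor of $w$. In particular, every subset of $N(x)$ is a label. By
\eqref{eq:updown}, $w$ has no further out-neighbors and $d_w^0=0$. If $i<L$, it also
follows that $d_w=L$ and $d_w^-=i$.

Let $n_i$ be the size of level $i$. Counting arcs gives $in_i=(L-i+1)n_{i-1}$ for
$1\le i<L$, while $n_0=n_L=1$. Thus $n_i=\binom Li$ and $|V|=2^L$. So $\varphi$ is a
bijection from $V$ to the subsets of $N(x)$, and by the previous paragraph it maps
the edges of $G$ exactly onto those of $Q_L$.
\end{proof}

\begin{thebibliography}{CKKLMP20}

\bibitem[BCLMP18]{BCLMP}
D.~P. Bourne, D.~Cushing, S.~Liu, F.~M\"unch, and N.~Peyerimhoff.
Ollivier-Ricci idleness functions of graphs.
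{\em SIAM J. Discrete Math.}, 32:1408--1424, 2018.

\bibitem[CKKLMP20]{CKKLMP}
D.~Cushing, S.~Kamtue, J.~Koolen, S.~Liu, F.~M\"unch, and N.~Peyerimhoff.
Rigidity of the Bonnet-Myers inequality for graphs with respect to Ollivier Ricci
curvature. {\em Adv. Math.}, 369:107188, 2020.

\bibitem[DKLZ26]{DKLZ}
Y.~Ding, S.~Kamtue, S.~Liu, and C.~Zhou.
Regular Bonnet-Myers sharp graphs are self-centered. arXiv:2612.15186, 2026.

\bibitem[Heh24]{Hehl}
M.~Hehl. Ollivier-Ricci curvature of regular graphs. arXiv:2407.08854, 2024.

\bibitem[JKLP26]{JKLP}
J.~Jung, Y.~S. Kwon, S.~Lee, and J.~Park.
A combinatorial approach to $\alpha$-Ricci and Lin-Lu-Yau Ricci curvatures on
graphs. arXiv:2606.24261, 2026.

\bibitem[LL24]{LL}
Y.~Li and L.~Lu.
Ricci curvature formula: Applications to Bonnet-Myers sharp irregular graphs.
arXiv:2409.15667, 2024.

\bibitem[LLY11]{LLY}
Y.~Lin, L.~Lu, and S.-T. Yau. Ricci curvature of graphs.
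{\em Tohoku Math. J.}, 63:605--627, 2011.

\bibitem[MP26]{MP}
V.~Mijailovic and M.~Petrache.
Lin-Lu-Yau curvature by counting: Closed formulas at pairs of vertices.
arXiv:2612.06772, 2026.

\bibitem[MW19]{MW}
F.~M\"unch and R.~K. Wojciechowski.
Ollivier Ricci curvature for general graph Laplacians: Heat equation, Laplacian
comparison, non-explosion and diameter bounds.
{\em Adv. Math.}, 356:106759, 2019.

\bibitem[Mye41]{Myers}
S.~B. Myers. Riemannian manifolds with positive mean curvature.
{\em Duke Math. J.}, 8:401--404, 1941.

\bibitem[Oll09]{Ollivier}
Y.~Ollivier. Ricci curvature of Markov chains on metric spaces.
{\em J. Funct. Anal.}, 256:810--864, 2009.

\bibitem[OSY20]{OSY}
R.~Ozawa, Y.~Sakurai, and T.~Yamada.
Maximal diameter theorem for directed graphs of positive Ricci curvature.
arXiv:2011.00755, 2020.

\bibitem[Roc66]{Rockafellar}
R.~T. Rockafellar. Characterization of the subdifferentials of convex functions.
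{\em Pacific J. Math.}, 17:497--510, 1966.

\bibitem[Sch03]{Schrijver}
A.~Schrijver. {\em Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\end{thebibliography}

\end{document}
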